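\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,bbding,hyperref}

\newtheoremstyle{sc}{\topsep}{\topsep}{\itshape}{}{\scshape}{. ---}{ }{}
\newtheoremstyle{rk}{\topsep}{\topsep}{}{}{\itshape}{. ---}{ }{}
\theoremstyle{sc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{rk}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\announce}[2]{\par\medskip\noindent\HandCuffRight\,
  {\scshape #1. ---} {\itshape #2}\par\medskip}
\newcommand{\Sh}{\mathcal S\mathrm h}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Flat}{\mathrm{Flat}}
\newcommand{\Mult}{\mathrm{Mult}}
\newcommand{\Map}{\mathrm{Map}}
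\newcommand{\op}{\mathrm{op}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\br}[1]{\llbracket #1\rrbracket}

\title{Exponentials of Higher Toposes as Tensor Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the exponentials of $\infty$-toposes by a compact Hausdorff space
$X$: the $\infty$-category $\Sh(\cY^X)$ is a tensor product of copies of
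$\Sh(\cY)$ indexed continuously by $X$. In its relative form, this formula
characterises compact Hausdorff spaces among exponentiable $\infty$-toposes.
It rests on a distributive law of global sections over arbitrary colimits and
on an unstable form of Verdier duality.

We deduce that $\cY^X$ is locally contractible whenever $\cY$ is, and that its
shape is then the mapping space of the shapes. When $X$ has dimension $d$,
exponentiation lowers the local connectivity of a morphism by at most $d$. This
extends to all dimensions the path-connectedness theorem conjectured by Joyal
and proved by Moerdijk and Wraith.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Computing exponentials of $\infty$-toposes}

When an $\infty$-topos $\cX$ is exponentiable, the morphisms from $\cX$ to
$\cY$ are the points of a new $\infty$-topos $\cY^\cX$. Compact Hausdorff
spaces are exponentiable, so every $\infty$-topos has an $\infty$-topos of
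paths, of loops, of spheres. The universal property of $\cY^\cX$ describes the
morphisms into it, whereas its cohomology and its shape $\Pi(\cY^\cX)$ depend on
the morphisms out of it. We show that the shape is nevertheless the one that
topology suggests.

\announce{Corollary~\ref{cor:shape}}{Let $X$ be a compact Hausdorff space and
let $\cY$ be a locally contractible $\infty$-topos. Then $\cY^X$ is locally
contractible and
\[ \Pi(\cY^X)\simeq \Map(\Pi X,\Pi\cY). \]}

The space $X$ may have infinite dimension, and $\cY$ is not required to be
hypercomplete or to have points. The corollary is a case of a theorem about
morphisms, whose first part reads as follows for exponentials.

\announce{Theorem~\ref{thm:connectivity}}{Let $f:\cY\to\cB$ be a locally
$n$-connected morphism of $\infty$-toposes and let $Z$ be a closed subset of a
compact Hausdorff space $X$. If $X$ has covering dimension at most $d\le n+1$,
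then
\[ \cY^X\longrightarrow \cB^X\times_{\cB^Z}\cY^Z \]
is locally $(n-d)$-connected. If $f$ is locally contractible, then so is this
morphism, whatever the dimension of $X$.}

Locally $(-1)$-connected means open. For ordinary toposes, $n=0$, $X=[0,1]$ and
$Z=\{0,1\}$, the theorem gives back the conjecture of \textsc{Joyal} settled in
the 1986 article \emph{Connected locally connected toposes are path-connected}
by \textsc{Moerdijk} and \textsc{Wraith}~\cite{MoW}. That result was followed
by a path-lifting theorem~\cite{MoPath} and by the work of \textsc{Joyal} and
\textsc{Moerdijk} on homotopy groupoids~\cite{JM}. We know of no earlier
version for higher connectivity. Formulas resembling
Corollary~\ref{cor:shape} are known for other kinds of mapping objects: see
\textsc{Noohi}~\cite{Noohi} for topological stacks, and
\textsc{Berwick-Evans}, \textsc{Boavida de Brito} and
\textsc{Pavlov}~\cite{BBP} and \textsc{Clough}~\cite{Clough} for sheaves on the
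site of manifolds.

Both results come from a computation of $\Sh(\cY^X)$. Exponentiable
$\infty$-toposes were characterised by \textsc{Anel} and \textsc{Lejay} in
\emph{Exponentiable higher toposes}~\cite{AL} and by \textsc{Lurie} in
\emph{Spectral Algebraic Geometry}~\cite[\S 21.1.6]{SAG}, after
\textsc{Johnstone} and \textsc{Joyal}~\cite{JJ}. A main tool of~\cite{AL} is
the equivalence $\Sh(\cX\times\cY)\simeq\Sh(\cX)\otimes\Sh(\cY)$. It says that
the exponential by a finite set is a tensor power. We define what it means for
a functor to be cocontinuous in each of a continuous family of variables, and
hence a tensor product $\bigotimes_\cX$ indexed by an $\infty$-topos. We then
determine the exponents for which the formula survives.

\announce{Theorem~\ref{thm:tensor}}{An exponentiable $\infty$-topos $\cX$ is a
compact Hausdorff space if and only if, for every morphism $\cY\to\cX$, the
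$\infty$-topos $\Sec(\cY)$ of its sections satisfies, canonically,
\[ \Sh(\Sec(\cY))\simeq\bigotimes_\cX\Sh(\cY). \]}

The right-hand side is functorial for cocontinuous functors that need not be
left exact. Exponentiation can therefore be applied to the left adjoint of an
inverse image functor, and this is how Theorem~\ref{thm:connectivity} is proved.

For a finite set, the tensor product formula reflects the distributivity of
finite products over colimits. Its replacement is the following law.

\announce{Theorem~\ref{thm:distributivity}}{Let $X$ be a compact Hausdorff
space and $C$ a small $\infty$-category. For all functors $W:C^\op\to\Sh(X)$
and $E:C\to\Sh(X)$,
\[ \Gamma(X,W\otimes_CE)\simeq\varinjlim_{t\to W}\Gamma(X,t\otimes_CE), \]
where $t$ runs over the flat functors $C^\op\to\Sh(X)$.}

When $W$ and $E$ are terminal, the law says that the $\infty$-category of
$C$-torsors on $X$ has the homotopy type of the space of maps from $X$ to the
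classifying space of $C$. For an ordinary category and a CW complex, the
corresponding statement on connected components is due to
\textsc{Moerdijk}~\cite{MoClass}; see also \textsc{Weiss}~\cite{Weiss}.

\subsection{Conventions on sizes}

We fix three nested universes, whose elements are called small, large and very
large. Limits and colimits are small unless an index category is displayed.
The $\infty$-categories of small and of large spaces are $\cS$ and
$\widehat\cS$. Cocomplete $\infty$-categories are assumed to be locally small.

\section{Sections and multilinear functors}

Our general references are HTT~\cite{HTT} and HA~\cite{HA}. The vocabulary is
borrowed from~\cite{AL}.

\subsection{Definitions}

An $\infty$-logos is an accessible left exact localisation of a presheaf
$\infty$-category $\cP(C)$; morphisms of $\infty$-logoses are the left exact
cocontinuous functors. An $\infty$-topos $\cX$ is an object of the opposite
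$\infty$-category, and $\Sh(\cX)$ is its $\infty$-logos. We identify a
topological space with its $\infty$-topos, without hypercompleting. We write
$\br C$ for the $\infty$-topos with $\infty$-logos $\cP(C)$, and $\mathbb A$
for the $\infty$-topos such that morphisms $\cX\to\mathbb A$ are the objects of
$\Sh(\cX)$. The \'etale $\infty$-topos defined by $A\in\Sh(\cX)$ is $\cX_{/A}$.
Products are given by the tensor product of presentable
$\infty$-categories~\cite[\S 2.3]{AL}.

A functor is $\omega$-continuous if it preserves filtered colimits. We use the
decorations $\cc$, $\omega$ and $\lex$ on an $\infty$-category of functors
$[\cC,\cD]$ for the cocontinuous, $\omega$-continuous and left exact ones. The
classifying space of an $\infty$-category $\cJ$ is $|\cJ|$.

In a presentable $\infty$-category $\cM$, the subcategory $\cM^\kappa$ of
$\kappa$-compact objects is stable under finite limits for arbitrarily large
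regular $\kappa$. In particular every $\infty$-topos is a subtopos of some
$\br C$, where $C$ has finite limits and finite colimits.

A functor from a small $\infty$-category to a cocomplete one is \emph{dense} if
the restricted Yoneda functor is fully faithful, that is, if each object is the
colimit of its canonical diagram. By transitivity of Kan extensions, a small
full subcategory containing the image of a dense functor is dense. An
$\omega$-continuous functor on a presentable $\cM$ is called dense if its
restriction to $\cM^\kappa$ is dense for all large $\kappa$.

\begin{definition}
Let $\cX$ be an exponentiable $\infty$-topos and $\cY\to\cX$ a morphism. The
$\infty$-topos of sections $\Sec(\cY)=\Sec_\cX(\cY)$ is the fibre of
$\cY^\cX\to\cX^\cX$ at the identity, so that
\[ \Map(\cT,\Sec(\cY))\simeq\Map_{/\cX}(\cT\times\cX,\cY). \]
Write $\Gamma_\cT:\Sh(\cT\times\cX)\to\Sh(\cT)$ for the direct image and
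$\mathrm{ev}:\Sec(\cY)\times\cX\to\cY$ for the evaluation. We set
\[ \gamma=\gamma_\cY=\Gamma_{\Sec(\cY)}\circ\mathrm{ev}^*:
   \Sh(\cY)\longrightarrow\Sh(\Sec(\cY)). \]
\end{definition}

Thus $\Sec(\cX\times\cY)=\cY^\cX$, and $\gamma_\cX$ is the global sections
functor of $\cX$.

\subsection{Sheaves on a compact Hausdorff space}\label{sec:compact}

Let $X$ be a compact Hausdorff space and $\cO(X)$ its lattice of open sets. It
is exponentiable~\cite[\S 4.6]{AL}. For closed subsets, $K\Subset N$ means that
$N$ is a neighbourhood of $K$. A \emph{$\cK$-sheaf} is a contravariant functor
$H$ on closed subsets such that
\[ H(\emptyset)=1,\qquad H(K\cup L)\simeq H(K)\times_{H(K\cap L)}H(L),\qquad
   H(K)\simeq\varinjlim_{K\Subset N}H(N). \]
The \emph{germs} of a presheaf $G$ are the objects $\varinjlim_{K\subset U}G(U)$
for $K$ closed. The germ functor has a right adjoint, which sends $H$ to
$U\mapsto\varprojlim_{K\subset U}H(K)$.

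\begin{theorem}[{\cite[7.3.4.9--7.3.4.11, 7.3.1.5]{HTT}}]\label{thm:ksheaves}
For every $\infty$-topos $\cT$, this adjunction restricts to an equivalence
between $\Sh(\cT\times X)$, seen as the sheaves on $X$ with values in
$\Sh(\cT)$, and the $\cK$-sheaves with values in $\Sh(\cT)$. The functor
$\Gamma_\cT$ is $\omega$-continuous and commutes with inverse images along all
morphisms $\cT'\to\cT$.
\end{theorem}

Let $E$ be a sheaf on an $\infty$-topos over $X$, and let $K\subset X$ be closed
with complement $U$. We put
\[ E_K=E\amalg_{U\times E}U . \]
This is $i_*i^*E$, where $i$ is the inclusion of the part lying over $K$. Its
formation commutes with inverse images, pushouts and filtered colimits, and
$(E_K)_L\simeq E_{K\cap L}$. Let $j_V$ be the inclusion of the part lying over
an open set $V$. Then
\begin{equation}\label{eq:germs}
  E_K\simeq\varinjlim_{K\Subset N}E_N\simeq\varinjlim_{K\subset V}j_{V*}j_V^*E,
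\end{equation}
because $U$ is the directed union of the $X\setminus N$, and because open and
closed neighbourhoods of $K$ are cofinal in each other. It follows that
$K\mapsto E_K$ is a $\cK$-sheaf, the pullback condition being checked on the
strata cut out by $K$ and $L$. It also follows that the $\cK$-sheaf attached to
$E\in\Sh(\cT\times X)$ is $K\mapsto\Gamma_\cT(E_K)$.

\begin{proposition}\label{prop:gamma}
Let $\cY$ be an $\infty$-topos over $X$. The functor $\gamma_\cY$ is left exact
and $\omega$-continuous. Moreover:
\begin{enumerate}
\item if $v:\cT\to\Sec(\cY)$ corresponds to $s:\cT\times X\to\cY$, then
      $v^*\gamma\simeq\Gamma_\cT s^*$;
\item for a morphism $f$ over $X$ we have $\Sec(f)^*\gamma\simeq\gamma f^*$,
      compatibly with composition;
\item $\Sec(\cY_{/A})\simeq\Sec(\cY)_{/\gamma A}$, naturally in $A\in\Sh(\cY)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Everything but the last item is immediate from Theorem~\ref{thm:ksheaves}. A
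lift of $s$ to $\cY_{/A}$ is a global section of $s^*A$, hence a global section
of $\Gamma_\cT s^*A\simeq v^*\gamma A$, hence a lift of $v$ to
$\Sec(\cY)_{/\gamma A}$.
\end{proof}

\subsection{Continuous tensor products}

In this paragraph $\cX$ is any $\infty$-topos. An \emph{$\cX$-module} is a
module over $\Sh(\cX)$ in presentable $\infty$-categories, and a \emph{linear}
functor is a morphism of modules; in particular it is cocontinuous. The free
module on a small $\infty$-category $C$ is
\[ \cP_\cX(C)=\Sh(\cX)\otimes\cP(C)=[C^\op,\Sh(\cX)]=\Sh(\cX\times\br C). \]
If $\cC$ is a module, the linear extension of a functor $E:C\to\cC$ is the coend
\[ W\longmapsto W\otimes_CE=\int_{c\in C}W(c)\otimes E(c). \]

\begin{definition}
An object $t\in\cP_\cX(C)$ is flat if the functor
$t\otimes_C-:[C,\cS]\to\Sh(\cX)$ is left exact. The flat objects form the full
subcategory $\Flat_\cX(C)$.
\end{definition}

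This subcategory is accessible~\cite[6.3.1.13]{HTT}, is stable under filtered
colimits and contains the representable objects. Flatness is preserved by
inverse image functors and is detected by any conservative family of them. If
$C$ has finite colimits, then by~\cite[6.1.5.2]{HTT}
\[ \Flat_\cX(C)=[C^\op,\Sh(\cX)]^\lex\simeq\Sh(\cX)\otimes\Ind(C). \]

\begin{definition}\label{def:multilinear}
Let $\cC$ be an $\cX$-module and $\cD$ a cocomplete $\infty$-category. A functor
$F:\cC\to\cD$ is multilinear if it is $\omega$-continuous and if the map
\begin{equation}\label{eq:multilinear}
 \varinjlim_{t\in\Flat_\cX(C)_{/W}}F(t\otimes_CE)\longrightarrow F(W\otimes_CE)
\end{equation}
is invertible for every small $C$, every $E:C\to\cC$ and every
$W\in\cP_\cX(C)$. We denote by $\Mult(\cC,\cD)\subset[\cC,\cD]$ the full
subcategory of multilinear functors.

A multilinear functor $\cC\to\cE$, with $\cE$ presentable, exhibits $\cE$ as
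the continuous tensor product $\bigotimes_\cX\cC$ if it induces an equivalence
$[\cE,\cD]_\cc\simeq\Mult(\cC,\cD)$ for every cocomplete $\cD$.
\end{definition}

The index category in~\eqref{eq:multilinear} is large, but this is harmless. If
$\Flat_\cX(C)$ is $\kappa$-accessible, an $\omega$-continuous functor on it is
left Kan extended from the $\kappa$-compact objects. So the colimit exists and
can be computed over the $\kappa$-compact $t$. Consequently, a multilinear
functor remains multilinear when followed by a cocontinuous functor. It also
remains so when preceded by a linear functor.

\begin{remark}
Let $\cX$ be a finite set. A module is a product $\prod_x\cC_x$ and
$\Flat_\cX(C)=\prod_x\Ind(C)$. By $\omega$-continuity one may restrict
in~\eqref{eq:multilinear} to families of representable objects. The condition
then says that $F$ is cocontinuous in each variable, and we recover the usual
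tensor product of the $\cC_x$.
\end{remark}

\begin{lemma}\label{lem:localisation}
Let $L:\cC\to\cC'$ be a linear functor with a fully faithful right adjoint.
Composition with $L$ identifies $\Mult(\cC',\cD)$ with the full subcategory of
$\Mult(\cC,\cD)$ of functors inverting every map that $L$ inverts.
\end{lemma}

\begin{proof}
Every diagram in $\cC'$ lifts along $L$, by means of the right adjoint. Applying
this to filtered diagrams and to the functors $E$, we see that $F$ is
multilinear if and only if $FL$ is.
\end{proof}

\begin{lemma}\label{lem:dense}
A functor $\gamma:\cC\to\cE$ which exhibits $\cE$ as $\bigotimes_\cX\cC$ is
dense.
\end{lemma}

\begin{proof}
Take $\cD=\cS^\op$, so that $[\cE,\cD]_\cc\simeq\cE^\op$
by~\cite[5.5.2.2]{HTT}. For $\kappa$ large, both restriction functors
$[\cE,\cD]_\cc\to[\cC,\cD]_\omega\to[\cC^\kappa,\cD]$ are fully faithful. Their
composite is the opposite of the restricted Yoneda functor.
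\end{proof}

\section{Distributivity of global sections}

Throughout this section $X$ is a compact Hausdorff space. Our aim is the
following result.

\begin{theorem}\label{thm:distributivity}
The global sections functor $\Sh(X)\to\cS$ is multilinear. More generally, so is
$\Gamma_\cT:\Sh(\cT\times X)\to\Sh(\cT)$ for every $\infty$-topos $\cT$.
\end{theorem}

Stalks do not detect equivalences in $\Sh(X)$, so we cannot argue point by
point. We shall prove instead that the left-hand side of~\eqref{eq:multilinear}
satisfies descent, by showing that its restriction maps behave like fibrations.
This is the scheme of \textsc{Gromov}'s theory of flexible
sheaves~\cite{Gromov}, transposed to sheaves of $\infty$-categories.

\subsection{Classifying spaces of pullbacks}

The next lemma is a variant of \textsc{Quillen}'s Theorem B. The last step of
its proof is \textsc{Rezk}'s local-to-global argument~\cite{Rezk}.

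\begin{lemma}\label{lem:fibration}
Let $r:\cE\to\cB$ be a functor. Suppose that, in the $\infty$-category of arrows
of $\infty$-categories, $r$ is a filtered colimit of cocartesian fibrations and
also a filtered colimit of cartesian fibrations, with no condition on the
transition maps. Then for every functor $\cB'\to\cB$,
\[ |\cE\times_\cB\cB'|\simeq|\cE|\times_{|\cB|}|\cB'| . \]
\end{lemma}

\begin{proof}
For $\sigma:[k]\to\cB$ put $\cE_\sigma=\cE\times_\cB[k]$, and let $\cE_i$ be its
fibre at $i$. If $r$ is a cocartesian fibration, then $\cE_k$ is reflective in
$\cE_\sigma$, so $|\cE_k|\simeq|\cE_\sigma|$. This conclusion passes to filtered
colimits, because $[k]$ is compact and filtered colimits commute with pullbacks
and with classifying spaces. It therefore holds for $r$. Dually
$|\cE_0|\simeq|\cE_\sigma|$.

Let $\sigma'$ be the restriction of $\sigma$ to $\{0,\dots,i\}$. Then
$|\cE_i|\simeq|\cE_{\sigma'}|$. Moreover $|\cE_{\sigma'}|\to|\cE_\sigma|$ is
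invertible, since $|\cE_0|$ maps invertibly to both. So every fibre is weakly
equivalent to $\cE_\sigma$, and the functor $\sigma\mapsto|\cE_\sigma|$ inverts
all arrows of the $\infty$-category of simplices of $\cB$.

Colimits of simplicial spaces are universal, so $|\cE|\to|\cB|$ is the colimit
over $\sigma$ of the maps $|\cE_\sigma|\to 1$. By descent, its fibre at an
object $b$ is $|\cE\times_\cB\{b\}|$. The property of the $\cE_\sigma$ that we
have used is inherited by any base change of $r$. The two sides of the formula
thus have the same fibres over $|\cB'|$.
\end{proof}

\subsection{The sheaf of flat approximations}

Fix a small $\infty$-category $C$, an object $W\in\cP_X(C)$ and a functor
$E:C\to\Sh(X)$. We keep the names $W$ and $E$ for their restrictions to
subspaces.

For a locally closed $Z\subset X$, let $\cJ(Z)$ be the large $\infty$-category
of elements of the functor $t\mapsto\Gamma(Z,t\otimes_CE)$ on
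$\Flat_Z(C)_{/W}$. Its objects are the triples
\[ (t,w,\sigma),\qquad t\in\Flat_Z(C),\quad w:t\to W,\quad
   \sigma\in\Gamma(Z,t\otimes_CE). \]
The space of maps from $(t,w,\sigma)$ to $(t',w',\sigma')$ is the fibre at
$(w,\sigma')$ of
\begin{equation}\label{eq:maps}
 \Map(t,t')\longrightarrow\Map(t,W)\times\Gamma(Z,t'\otimes_CE).
\end{equation}
The construction is contravariant in $Z$, and on open sets it is a sheaf of
$\infty$-categories because flatness is local. The colimit that we have to
compute is $|\cJ(X)|$.

\begin{lemma}\label{lem:cutoff}
Let $U\subset X$ be open. The restriction $\cJ(U)\to\cJ(V)$ to an open subset
$V$ is a cocartesian fibration. The restriction $\cJ(U)\to\cJ(N)$ to a closed
subset $N$ of $U$ is a cartesian fibration.
\end{lemma}

\begin{proof}
Let $x=(t,w,\sigma)\in\cJ(U)$. Write $j$ for the inclusion of $V$ and consider a
map $x|_V\to(b,w_b,\sigma_b)$. Put
\[ t'=t\amalg_{j_!j^*t}j_!b . \]
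This object restricts to $b$ on $V$ and to $t$ on $U\setminus V$, so it is flat.
For every $M\in\cP_U(C)$ we have
\[ \Map(t',M)\simeq\Map(t,M)\times_{\Map(j^*t,j^*M)}\Map(b,j^*M). \]
Taking $M=W$ yields $w':t'\to W$. Let $\sigma'$ be the image of $\sigma$. The
same formula, combined with~\eqref{eq:maps}, shows that
$x\to(t',w',\sigma')$ is a cocartesian lift.

Now write $i$ for the inclusion of $N$ and consider a map
$(a,w_a,\sigma_a)\to x|_N$. Put
\[ t'=t\times_{i_*i^*t}i_*a . \]
This object restricts to $a$ on $N$ and to $t$ on $U\setminus N$, so it is flat.
Let $w'$ be the composite $t'\to t\to W$. A map of sheaves $F'\to F$ which is
invertible outside $N$ exhibits $F'$ as $F\times_{i_*i^*F}i_*i^*F'$, as one sees
by restricting to $N$ and to its complement. This applies to
$t'\otimes_CE\to t\otimes_CE$, whence
\[ \Gamma(U,t'\otimes_CE)\simeq
   \Gamma(U,t\otimes_CE)\times_{\Gamma(N,i^*t\otimes_CE)}\Gamma(N,a\otimes_CE). \]
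So $\sigma$ and $\sigma_a$ define a section $\sigma'$. The last two displayed
formulas and~\eqref{eq:maps} show that $(t',w',\sigma')\to x$ is a cartesian
lift.
\end{proof}

Let $G$ be the presheaf of large spaces $U\mapsto|\cJ(U)|$. It comes with a map
$G\to W\otimes_CE$.

\begin{lemma}\label{lem:germs}
The map from $G$ to its sheafification is an equivalence on global sections.
\end{lemma}

\begin{proof}
For $K$ closed put $\cJ_K=\varinjlim_{K\subset U}\cJ(U)$. The germs of $G$ are
the spaces $|\cJ_K|$. We claim that they form a $\cK$-sheaf; only the pullback
condition needs an argument.

When $U$ and $V$ run over the open neighbourhoods of $K$ and $L$, the sets
$U\cup V$ and $U\cap V$ are cofinal among the neighbourhoods of $K\cup L$ and
$K\cap L$. Hence
\[ \cJ_{K\cup L}\simeq\cJ_K\times_{\cJ_{K\cap L}}\cJ_L . \]
The functor $\cJ_K\to\cJ_{K\cap L}$ is the filtered colimit of the restrictions
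$\cJ(U)\to\cJ(V)$, where $U\supset K$ and $V\subset U$ is an open neighbourhood
of $K\cap L$. It is also the filtered colimit of the restrictions
$\cJ(U)\to\cJ(N)$, where $N\subset U$ is a compact neighbourhood of $K\cap L$.
By Lemmas~\ref{lem:cutoff} and~\ref{lem:fibration}, the pullback above is
preserved by classifying spaces. This proves the claim.

Let $F$ be a sheaf of large spaces. By Theorem~\ref{thm:ksheaves}, maps from a
presheaf to $F$ are the same as maps from its germs to the germs of $F$. So the
germs of $G$ and those of its sheafification have the same maps to every
$\cK$-sheaf. Both being $\cK$-sheaves, they are equivalent. It remains to
evaluate at $K=X$.
\end{proof}

\begin{lemma}\label{lem:sheafification}
The map $G\to W\otimes_CE$ is a sheafification.
\end{lemma}

\begin{proof}
We work with sheaves of large spaces. Let $\cI\subset\cP_X(C)$ be the full
subcategory of the objects $j_{V!}t$, with $V$ open and $t\in\Flat_V(C)$. It
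contains the image of the functor $(V,c)\mapsto V\times\Map(-,c)$ on
$\cO(X)\times C$, and this functor is dense, in the large universe as well. So
$W$ is the colimit of the objects $M\in\cI_{/W}$, and $W\otimes_CE$ is the
sheafification of the presheaf
\[ G'(U)=\varinjlim_{M\in\cI_{/W}}\Gamma(U,M\otimes_CE). \]
Write $G'(U)=|\cJ'(U)|$, where $\cJ'(U)$ is the corresponding $\infty$-category
of elements. If $j_{V!}t\otimes_CE\simeq j_{V!}(t\otimes_CE)$ has a section over
$U$, then $U\subset V$ and $t|_U$ is flat. Restriction to $U$ therefore defines
a functor $\cJ'(U)\to\cJ(U)$, natural in $U$ and compatible with the maps to
$\Gamma(U,W\otimes_CE)$. It has a left adjoint, induced by $j_{U!}$. Hence
$G'\simeq G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distributivity}]
The functors are $\omega$-continuous by Theorem~\ref{thm:ksheaves}. When $\cT$
is the point, Lemmas~\ref{lem:germs} and~\ref{lem:sheafification} say
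that~\eqref{eq:multilinear} is invertible.

In general, embed $\cT$ in some $\br D$. Any $E:C\to\Sh(\cT\times X)$ is the
restriction of a functor $C\to\Sh(\br D\times X)$, namely of its direct image.
By Theorem~\ref{thm:ksheaves}, the map~\eqref{eq:multilinear} for $\Gamma_\cT$
is compatible with inverse images in $\cT$. We may thus assume $\cT=\br D$, and
then test invertibility at the points given by the objects of $D$.
\end{proof}

\section{Exponentials as tensor products}

By Theorem~\ref{thm:distributivity}, the functor $\gamma_\cY$ is multilinear for
every $\cY$ over a compact Hausdorff space. We now prove that it is universal,
and that no other exponent has this property.

\subsection{Left exact localisations}

We need to know that certain localisations among cocomplete $\infty$-categories
are also localisations among $\infty$-logoses. The tool is a theorem of
\textsc{Anel}, \textsc{Biedermann}, \textsc{Finster} and \textsc{Joyal}.

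\begin{theorem}[{\cite[Theorem 4.3.3]{ABFJ}}]\label{thm:abfj}
Let $\Sigma$ be a small set of maps in an $\infty$-logos. The objects which are
local for all base changes of all iterated diagonals of the maps in $\Sigma$
form an accessible left exact localisation. It is universal among morphisms of
$\infty$-logoses inverting $\Sigma$.
\end{theorem}

\begin{lemma}\label{lem:lex}
Let $\cM$ be a presentable $\infty$-category and $\Sigma$ the class of maps
inverted by an accessible left exact reflective localisation of $\cM$. Let
$\gamma:\cM\to\cL$ be a left exact, $\omega$-continuous and dense functor to an
$\infty$-logos. Then the $\gamma(\Sigma)$-local objects form an accessible left
exact localisation of $\cL$.
\end{lemma}

\begin{proof}
The class $\Sigma$ is generated under filtered colimits by a small set, whose
image defines the same local objects as $\gamma(\Sigma)$. Since $\Sigma$ is
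stable under diagonals, so is $\gamma(\Sigma)$. By Theorem~\ref{thm:abfj}, it is
enough to show that every base change of a map in $\gamma(\Sigma)$ is a colimit
of maps in $\gamma(\Sigma)$.

Let $M'\to M$ be in $\Sigma$ and let $H\to\gamma M$ be any map. Choose $\kappa$
large such that $\cM^\kappa$ contains $M$ and is stable under finite limits. The
extension $\cP(\cM^\kappa)\to\cL$ of $\gamma$ is left exact and has a fully
faithful right adjoint $\rho$. It sends $\rho H\times_{\rho\gamma M}M\to M$ to
$H\to\gamma M$. So $H$ is a colimit, over $\gamma M$, of objects $\gamma M_i$
with $M_i\in\cM_{/M}$. The base change of $\gamma M'\to\gamma M$ to $H$ is then
the colimit of the images of the maps $M_i\times_MM'\to M_i$, which lie in
$\Sigma$.
\end{proof}

\subsection{Unstable Verdier duality}

In this paragraph $X$ is a compact Hausdorff space and $C$ is a small
$\infty$-category with finite limits and finite colimits. Put
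\[ \cA=\Flat_X(C)\simeq\Sh(X)\otimes\Ind(C). \]
This subcategory of $\cP_X(C)$ is stable under finite limits and filtered
colimits.

We approximate $X$ by finite spaces, as in the study of stably compact spaces by
\textsc{Aoki}~\cite{Aoki} and \textsc{Lehner}~\cite{Lehner}. A finite sublattice
$\Lambda\subset\cO(X)$ containing $\emptyset$ and $X$ is the lattice of upper
sets of a finite poset $P_\Lambda$. There is a continuous map
$\pi:X\to P_\Lambda$, and $\Sh(P_\Lambda)=[P_\Lambda,\cS]$. The filtered colimit
\[ D=\varinjlim_\Lambda\,[P_\Lambda,C] \]
has finite limits and finite colimits. The formula
$a\mapsto\pi^*\Map(-,a)$ defines a left exact functor $D\to\cA$. Let
$\varepsilon:\Ind(D)\to\cA$ be its $\omega$-continuous extension.

\begin{lemma}\label{lem:presentation}
The functor $\varepsilon$ is an accessible left exact reflective localisation.
\end{lemma}

\begin{proof}
It is left exact because filtered colimits are left exact in $\cA$. For a finite
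poset $P$ we have $\Ind([P,C])\simeq[P,\Ind(C)]\simeq\Sh(P)\otimes\Ind(C)$
by~\cite[5.3.5.15]{HTT}. Taking colimits in presentable $\infty$-categories, we
identify $\varepsilon$ with the tensor product of $\Ind(C)$ and of the functor
$\varinjlim_\Lambda\Sh(P_\Lambda)\to\Sh(X)$. The source of this functor is the
limit along direct images. It consists of the presheaves on $\cO(X)$ satisfying
descent for finite covers, and $\Sh(X)$ is an accessible reflective localisation
of it. Such localisations are stable under tensor products.
\end{proof}

A left exact functor $u:C\to\Sh(\cT\times X)$ is the same thing as a morphism
$\cT\times X\to X\times\br C$ over $X$. The inverse image functor of this
morphism is $-\otimes_Cu$.

\begin{theorem}\label{thm:duality}
For every $\infty$-topos $\cT$, the functor
\[ \Theta:[C,\Sh(\cT\times X)]^\lex\longrightarrow[\cA,\Sh(\cT)]^\lex_\omega,
   \qquad u\longmapsto\Gamma_\cT(-\otimes_Cu), \]
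is an equivalence. In particular
\[ [\Sh(X)\otimes\Ind(C),\cS]^\lex_\omega\simeq\Sh(X)\otimes\Ind(C^\op). \]
\end{theorem}

\begin{proof}
Put $\cL=\Sh(\cT)$. Let $K$ be a closed set whose complement lies in $\Lambda$;
we regard it as a lower set of $P=P_\Lambda$. For $c\in C$, let $c_K\in[P,C]$ be
the functor equal to $c$ on $K$ and to $1$ elsewhere. Its image in $\cA$ is
$\Map(-,c)_K$. These objects define a functor $\cO(X)\times C\to D$. Consider
the composite restriction
\[ \Psi:[\cA,\cL]^\lex_\omega\longrightarrow[D,\cL]^\lex
   \longrightarrow[\cO(X)\times C,\cL]. \]
We claim that $\Psi$ is fully faithful. The first arrow is, by
Lemma~\ref{lem:presentation}. The second is the limit over $\Lambda$ of the
functors $[[P,C],\cL]^\lex\to[\Lambda\times C,\cL]$, so it suffices to treat
these.

Consider the equivalence $\Ind([P^\op,C^\op])\simeq\cP(P)\otimes\Ind(C^\op)$ and
take cocontinuous functors to $\cL^\op$. We find that restriction to the objects
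$c_K$, with $K$ a principal lower set, is an equivalence
\[ [[P,C],\cL]^\lex\simeq[P^\op,[C,\cL]^\lex]. \]
On the other hand, if $\Phi$ is left exact, then $K\mapsto\Phi(c_K)$ sends
$\emptyset$ to $1$ and unions to pullbacks. It is thus a sheaf for the topology
of lower sets on $P$, and on such sheaves the restriction to principal lower
sets is fully faithful. The claim follows.

The functor $\Psi\Theta$ sends $u$ to $(K,c)\mapsto\Gamma_\cT(u(c)_K)$. By
\S\ref{sec:compact}, it is an equivalence onto the functors that are left exact
in $c$ and are $\cK$-sheaves in $K$. Every $\Psi(\Phi)$ is such a functor,
because $K\mapsto\Map(-,c)_K$ is a $\cK$-sheaf and $\Phi$ preserves finite
limits and filtered colimits. As $\Psi$ is fully faithful, $\Theta$ is an
equivalence.
\end{proof}

\begin{remark}
Let $C$ be the $\infty$-category of finite spectra. Then
$\cA=\Sh(X,\mathrm{Sp})$ is stable and
$[\cA,\cS]^\lex_\omega\simeq[\cA,\mathrm{Sp}]_\cc$ is its dual as a presentable
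stable $\infty$-category. The theorem becomes the self-duality of
$\Sh(X,\mathrm{Sp})$, which is Verdier duality~\cite[5.5.5.1]{HA}. For
$C=\{0<1\}$ it is the Hofmann--Mislove correspondence between Scott open filters
and compact subsets.
\end{remark}

\begin{corollary}\label{cor:free}
The functor $\gamma:\cP_X(C)\to\Sh(\br C^X)$ exhibits its target as
$\bigotimes_X\cP_X(C)$.
\end{corollary}

\begin{proof}
Let $\cQ$ be the localisation of $\cP(D)$ at the maps of $\Ind(D)$ inverted by
$\varepsilon$. It is an $\infty$-logos, by Lemma~\ref{lem:lex} applied to the
inclusion $\Ind(D)\subset\cP(D)$. By construction there is a left exact functor
$\cA\to\cQ$ inducing
\[ [\cQ,\cD]_\cc\simeq[\cA,\cD]_\omega \]
for every cocomplete $\cD$. When $\cD$ is an $\infty$-logos, a functor on either
side is left exact if and only if its restriction to $D$ is. So $\gamma|_\cA$
extends to a morphism of $\infty$-logoses $\cQ\to\Sh(\br C^X)$. By
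Proposition~\ref{prop:gamma}, the map it induces on morphisms to $\Sh(\cT)$ is
$\Theta$. By Theorem~\ref{thm:duality} and the Yoneda lemma, it is an
equivalence.

It follows that the composite
\[ [\Sh(\br C^X),\cD]_\cc\longrightarrow\Mult(\cP_X(C),\cD)
   \longrightarrow[\cA,\cD]_\omega \]
is an equivalence; the first arrow is defined thanks to
Theorem~\ref{thm:distributivity}. Take for $E$ the Yoneda functor
in~\eqref{eq:multilinear}: a multilinear functor on $\cP_X(C)$ is left Kan
extended from $\cA$. So the second arrow is fully faithful, and both arrows are
equivalences.
\end{proof}

\subsection{Tensor product theorem}

\begin{theorem}\label{thm:tensor}
For an exponentiable $\infty$-topos $\cX$, the following are equivalent:
\begin{enumerate}
\item $\cX$ is a compact Hausdorff space;
\item for every morphism $\cY\to\cX$, the functor $\gamma_\cY$ exhibits
      $\Sh(\Sec(\cY))$ as $\bigotimes_\cX\Sh(\cY)$.
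\end{enumerate}
\end{theorem}

We give one lemma to each implication.

\begin{lemma}\label{lem:direct}
If $X$ is a compact Hausdorff space, then $\gamma_\cY$ exhibits
$\Sh(\Sec(\cY))$ as $\bigotimes_X\Sh(\cY)$ for every $\cY\to X$.
\end{lemma}

\begin{proof}
Embed $\cY$ in $\br C$, where $C$ has finite limits and finite colimits. The
graph $\cY\to X\times\cY$ is a base change of the diagonal of $X$, which is a
closed inclusion. So $\cY$ is a subtopos of $\cY_0=X\times\br C$ over $X$. Let
$\Sigma$ be the class of maps inverted by the restriction $\Sh(\cY_0)\to\Sh(\cY)$
and put $\gamma_0=\gamma_{\cY_0}$.

The functor $\gamma_0$ is dense by Corollary~\ref{cor:free} and
Lemma~\ref{lem:dense}. By Lemma~\ref{lem:lex}, the $\gamma_0(\Sigma)$-local
objects are the sheaves on a subtopos $\mathcal R\subset\Sec(\cY_0)$. By
Corollary~\ref{cor:free} and Lemma~\ref{lem:localisation}, the induced functor
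$\Sh(\cY)\to\Sh(\mathcal R)$ exhibits its target as $\bigotimes_X\Sh(\cY)$.

It remains to identify $\mathcal R$. Let $v:\cT\to\Sec(\cY_0)$ correspond to
$s:\cT\times X\to\cY_0$. Then $v$ factors through $\mathcal R$ if and only if
$\Gamma_\cT s^*$ inverts $\Sigma$. This is the case when $s$ factors through
$\cY$. Conversely, suppose that $\Gamma_\cT s^*$ inverts $\Sigma$ and let
$w\in\Sigma$. For every closed $K\subset X$ the map $w_K$ is in $\Sigma$, so
$\Gamma_\cT((s^*w)_K)$ is invertible. Hence $s^*w$ is invertible by
Theorem~\ref{thm:ksheaves}, and $s$ factors through $\cY$. Thus
$\mathcal R=\Sec(\cY)$, and the induced functor is $\gamma_\cY$ by
Proposition~\ref{prop:gamma}.
\end{proof}

\begin{lemma}\label{lem:converse}
Let $\cX$ be an exponentiable $\infty$-topos. Suppose that $\gamma_\cY$ exhibits
$\Sh(\Sec(\cY))$ as $\bigotimes_\cX\Sh(\cY)$ for $\cY=\cX$ and for
$\cY=\cX\times\mathbb A$. Then $\cX$ is a compact Hausdorff space.
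\end{lemma}

\begin{proof}
The case $\cY=\cX$ tells us that $\Gamma(\cX,-)$ is multilinear. Let $C$ be the
poset $\{-\to0\leftarrow+\}$. The objects of $\cP_\cX(C)$ are the spans
$W_-\leftarrow W_0\to W_+$. Flat objects for a finite poset are the morphisms to
the associated finite space. So $\Flat_\cX(C)$ consists of the spans
$V_-\leftarrow V_-\cap V_+\to V_+$ given by open covers $\cX=V_-\cup V_+$, and
$\Flat_\cX(C^\op)$ consists of the cospans $U_-\to1\leftarrow U_+$ given by
disjoint open subtoposes.

\emph{Construction of the space.} Let $\cX=V_-\cup V_+$ be an open cover.
Apply~\eqref{eq:multilinear} to the poset $C^\op$, with terminal weight and with
$E$ the span of the cover. The right-hand side is a point, so there is a flat
$t=(U_-,1,U_+)$ such that $t\otimes_{C^\op}E$ has a global section. Therefore
\[ \cX=(V_-\cap V_+)\cup(U_-\cap V_-)\cup(U_+\cap V_+), \]
and in particular $U_-\cup V_+=\cX=U_+\cup V_-$. This says that the locale of
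open subtoposes of $\cX$ is normal. By Urysohn's lemma for
locales~\cite[IV.1.6]{Stone}, there is $\varphi:\cX\to[0,1]$ with
$\{\varphi<1\}\subset V_-$ and $\{\varphi>0\}\subset V_+$.

Map $\cX$ to the cube indexed by all the morphisms $\cX\to[0,1]$. Let $X$ be the
smallest closed subspace through which it factors, and $q:\cX\to X$ the induced
morphism. Then $X$ is compact Hausdorff, $q_*$ preserves the initial object, and
$q_*$ sends binary open covers to binary open covers.

\emph{The functor $q_*$ is cocontinuous.} Let $W$ be a span in $\Sh(\cX)$. Both
$q^*$ and $q_*$ preserve flat spans, so they induce an adjunction between
$\Flat_X(C)_{/q_*W}$ and $\Flat_\cX(C)_{/W}$. These have the same classifying
space. Apply~\eqref{eq:multilinear} with $E=1$, on $\cX$ by assumption and on
$X$ by Theorem~\ref{thm:distributivity}. We find that the canonical map
\begin{equation}\label{eq:pushout}
  \varinjlim q_*W\longrightarrow q_*\varinjlim W
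\end{equation}
is an equivalence on global sections.

Let $F\in\Sh(\cX)$. Since $\Gamma(\cX,-)$ is $\omega$-continuous,
\eqref{eq:germs} shows that the $\cK$-sheaf attached to $q_*F$ is
$K\mapsto\Gamma(\cX,F_K)$. Hence $q_*$ is $\omega$-continuous, and
$q_*(F_K)\simeq(q_*F)_K$ for every closed $K\subset X$. Replacing $W$ by $W_K$,
we see that~\eqref{eq:pushout} is an equivalence on germs along every $K$, hence
an equivalence. So $q_*$ preserves all colimits, and $q_*=e^*$ for a morphism
$e:X\to\cX$.

\emph{The functor $q^*$ is fully faithful.} The unit
$\mathrm{Id}\to q_*q^*=(qe)^*$ gives $V\subset(qe)^{-1}V$ for every open
$V\subset X$. As $X$ is Hausdorff, $qe$ is the identity. The unit is then
invertible on open sets, and these generate $\Sh(X)$ under colimits.

\emph{The functor $q_*$ is conservative.} Let $u$ be a map in $\Sh(\cX)$ such
that $e^*u$ is invertible. Let $\mathbb S$ be the Sierpi\'nski space; a sheaf on
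$\mathbb S\times\cX$ is an arrow of sheaves on $\cX$. So $u$ defines morphisms
$s:\mathbb S\times\cX\to\cX\times\mathbb A$ and $v:\mathbb S\to\mathbb A^\cX$.
By a theorem of \textsc{Martini} and \textsc{Wolf}~\cite{MWproper}, an
$\infty$-topos whose global sections functor is $\omega$-continuous is proper
over the point: the functors $\Gamma_\cT$ commute with inverse images. For
$F\in\Sh(\cX\times\mathbb A)$, the arrow of spaces $v^*\gamma F$ is therefore
\[ \Gamma(\cX,s^*F)\simeq\Gamma(X,e^*s^*F). \]
It is invertible, because the restriction of $s$ to $\mathbb S\times X$ factors
through $X$. The objects $\gamma F$ generate $\Sh(\mathbb A^\cX)$ under
colimits by Lemma~\ref{lem:dense}. So $v^*$ takes its values in invertible
arrows, $v$ factors through the point, and $u$ is invertible.

A fully faithful functor with a conservative right adjoint is an equivalence, so
$\cX\simeq X$.
\end{proof}

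\section{Local connectivity of exponentials}

We now apply continuous tensor products to the extra left adjoints that locally
connected morphisms possess.

\subsection{Locally $n$-connected morphisms}

Let $-1\le n\le\infty$. We write $\tau_n:\Sh(\cY)\to\Sh(\cY)^{\le n}$ for the
reflection onto $n$-truncated objects; for $n=\infty$ it is the identity. Since
$\Sh(\cY)^{\le n}\simeq\Sh(\cY)\otimes\cS^{\le n}$~\cite[4.8.1.22]{HA}, the
functor $\tau_n$ is linear whenever $\cY$ lies over $X$. A map of sheaves is
\emph{$n$-connected} if it is left orthogonal to the $n$-truncated maps; HTT
calls it $(n+1)$-connective.

For a morphism $f:\cY\to\cB$ and $A\in\Sh(\cB)$, let
$f_A:\cY_{/f^*A}\to\cB_{/A}$ be the base change of $f$.

\begin{definition}
The morphism $f$ is locally $n$-connected if each functor
\[ f_A^*:\Sh(\cB_{/A})^{\le n}\longrightarrow\Sh(\cY_{/f^*A})^{\le n} \]
has a left adjoint $f_{A\sharp}$, and if the Beck--Chevalley map
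$f_{A'\sharp}u^*\to u^*f_{A\sharp}$ is invertible for every $u:A'\to A$. We
write $f_\sharp$ when $A=1$.
\end{definition}

For $n=-1$ these are the open morphisms. For $n=\infty$ they are the
\emph{locally contractible} morphisms of~\cite[\S 5]{MWinternal}. An
$\infty$-topos $\cY$ is locally contractible over the point exactly when its
constant sheaf functor has a left adjoint $f_\sharp$, and its shape is then the
space $\Pi\cY=f_\sharp1$~\cite[\S A.1]{HA}. For $n=0$ and ordinary toposes we
recover the locally connected morphisms, in view of the following lemma.

\begin{lemma}\label{lem:generators}
Let $\delta:D\to\Sh(\cB)$ be a dense functor. Suppose that $f_{A\sharp}$ exists
for all $A$ of the form $\delta(a)$, and that the Beck--Chevalley condition
holds for the images of the arrows of $D$. Then $f$ is locally $n$-connected.
\end{lemma}

\begin{proof}
Any $A$ is the colimit of the $\delta(a)\to A$. By descent, $f_A^*$ is the limit
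of the functors $f_{\delta(a)}^*$, and by assumption the transition squares are
left adjointable. By~\cite[4.7.4.18]{HA}, the functor $f_A^*$ has a left
adjoint, which commutes with restriction along each $\delta(a)\to A$. The
Beck--Chevalley condition for $A'\to A$ can be tested after restriction along
the maps $\delta(a)\to A'$, where it follows.
\end{proof}

\begin{lemma}\label{lem:product}
Let $X$ be a compact Hausdorff space. If $f$ is locally $n$-connected, then so
is $X\times f$, and $(X\times f)_\sharp1$ is the inverse image of $f_\sharp1$.
\end{lemma}

\begin{proof}
The functor $(U,A)\mapsto U\times A$ from $\cO(X)\times\Sh(\cB)^\kappa$ to
$\Sh(X)\otimes\Sh(\cB)$ is dense for $\kappa$ large. Over $U\times A$, the
inverse image on $n$-truncated objects is $\Sh(U)\otimes f_A^*$. Its left
adjoint is $\Sh(U)\otimes f_{A\sharp}$, which is compatible with restriction in
$U$ and in $A$. Apply Lemma~\ref{lem:generators}.
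\end{proof}

\subsection{Connectivity theorem}

Let $X$ be a compact Hausdorff space. Until the end of this paragraph we assume
one of the following:
\begin{itemize}
\item $n=m=\infty$;
\item $n$ is finite, $X$ has covering dimension at most $d$ with
      $0\le d\le n+1$, and $m=n-d$.
\end{itemize}
If $\cY$ lies over $X$, we write $\cY_Z$ for its part over a subspace $Z$.

\begin{theorem}\label{thm:connectivity}
Let $f:\cY\to\cB$ be a locally $n$-connected morphism of $\infty$-toposes over
$X$ and let $Z\subset X$ be closed. Then
\[ g:\Sec_X(\cY)\longrightarrow\Sec_X(\cB)\times_{\Sec_Z(\cB_Z)}\Sec_Z(\cY_Z) \]
is locally $m$-connected.

Moreover, put $S=f_\sharp1$. Let $v$ be a morphism from $\cT$ to the target of
$g$, given by $s:\cT\times X\to\cB$ and a lift of $s$ over $\cT\times Z$. Then
$v^*g_\sharp1$ is the $m$-truncation of the fibre of
\[ \Gamma_\cT(s^*S)\longrightarrow\Gamma_\cT((s^*S)_Z) \]
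at the section defined by the lift and the unit $1\to f^*S$.
\end{theorem}

The statement given in the introduction is the case of $X\times f$, by
Lemma~\ref{lem:product}. The proof takes three lemmas. The first is the only
place where dimension is used.

\begin{lemma}\label{lem:dimension}
For $n$ finite, $\Gamma_\cT$ sends $n$-connected maps to $m$-connected maps.
\end{lemma}

\begin{proof}
When $\cT$ is the point, this holds because $\Sh(X)$ has homotopy dimension at
most $d$~\cite[7.2.3.6, 7.2.1.7]{HTT}. By base change it holds for $\cT=\br D$,
where connectivity is tested objectwise. In general embed $\cT$ in some $\br D$,
and let $w$ be an $n$-connected map on $\cT\times X$. Factor its direct image on
$\br D\times X$ as an $n$-connected map $w'$ followed by an $n$-truncated one.
Inverse images preserve such factorisations, so $w'$ restricts to $w$. We
conclude by base change.
\end{proof}

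\begin{lemma}\label{lem:absolute}
Let $f:\cY\to\cB$ be a locally $n$-connected morphism over $X$. Then $\Sec(f)$
is locally $m$-connected, and for $E\in\Sh(\cY)^{\le n}$,
\[ \Sec(f)_\sharp(\tau_m\gamma E)\simeq\tau_m\gamma(f_\sharp E). \]
\end{lemma}

\begin{proof}
Let $\cZ$ be any $\infty$-topos over $X$, and let $\cD=\Sh(\cT)^{\le m}$ for
some $\cT$. Cocontinuous functors to $\cD$ factor through $\tau_m$, so
Theorem~\ref{thm:tensor} shows that $\tau_m\gamma$ induces an equivalence
between $[\Sh(\Sec(\cZ))^{\le m},\cD]_\cc$ and $\Mult(\Sh(\cZ),\cD)$. By
Lemma~\ref{lem:dimension}, the functor $\tau_m\gamma$ inverts the maps
$E\to\tau_nE$. Hence by Lemma~\ref{lem:localisation} it induces
\[ [\Sh(\Sec(\cZ))^{\le m},\cD]_\cc\simeq\Mult(\Sh(\cZ)^{\le n},\cD). \]
Every linear functor $\lambda:\Sh(\cZ)^{\le n}\to\Sh(\cZ')^{\le n}$ thus
determines a unique cocontinuous functor
\[ \widetilde\lambda:\Sh(\Sec(\cZ))^{\le m}\to\Sh(\Sec(\cZ'))^{\le m}
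   \qquad\text{with}\qquad
   \widetilde\lambda\circ\tau_m\gamma\simeq\tau_m\gamma\circ\lambda . \]
As the universal property is an equivalence of $\infty$-categories of functors,
this assignment acts on natural transformations and respects both of their
compositions. It is a pseudofunctor of homotopy $2$-categories, so it preserves
adjunctions and Beck--Chevalley maps. By Proposition~\ref{prop:gamma} it sends
the inverse image $h^*$ of a morphism over $X$ to $\Sec(h)^*$, compatibly with
composition.

We check that $f_{A\sharp}$ is linear, for $A\in\Sh(\cB)$. It is left adjoint to
a linear functor, so it suffices that the projection maps
$f_{A\sharp}(F\otimes E)\to F\otimes f_{A\sharp}E$ be invertible for
$F\in\Sh(X)$~\cite[\S 7.3.2]{HA}. By cocontinuity we may take for $F$ an open
set $U$. Both sides then map to $U$, and the map is invertible over $U$ by the
Beck--Chevalley condition for $U\times A\to A$.

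By Proposition~\ref{prop:gamma}, the morphism $\Sec(f_A)$ is
$\Sec(f)_{\gamma A}$. Its inverse image on $m$-truncated objects therefore has
the left adjoint $\widetilde{f_{A\sharp}}$, and these adjoints satisfy the
Beck--Chevalley condition for all maps $\gamma(A'\to A)$. Since $\gamma_\cB$ is
dense by Lemma~\ref{lem:dense}, Lemma~\ref{lem:generators} applies. The formula
is the defining property of $\widetilde{f_\sharp}$.
\end{proof}

To take $Z$ into account we use a gluing construction, of the kind that
\textsc{Niefield} used to exponentiate closed inclusions~\cite{Niefield}. Let
$\cB$ be an $\infty$-topos with an open part $j:\cB_U\to\cB$ and complementary
closed part $i:\cB_Z\to\cB$. A sheaf on $\cB$ is a triple
\[ (G\in\Sh(\cB_U),\ F\in\Sh(\cB_Z),\ F\to\phi G),\qquad\phi=i^*j_*, \]
and any accessible left exact functor $\phi$ between $\infty$-logoses arises in
this way. A morphism $t:\cT\to\cB$ respecting such decompositions is a triple
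$(t_U,t_Z,\theta)$, where $\theta:t_Z^*\phi\to\phi\,t_U^*$ is a natural
transformation; see~\cite[\S A.8]{HA} and~\cite[\S 2 and Theorem B]{Shah}.

Given a morphism $f_Z:\cY_Z\to\cB_Z$, let $\cB'$ be the $\infty$-topos with open
part $\cB_U$, closed part $\cY_Z$ and gluing functor $f_Z^*\phi$. Let
$b:\cB'\to\cB$ be the triple $(\mathrm{Id},f_Z,\mathrm{Id})$. Composition with
$b$ changes neither $t_U$ nor $\theta$. Therefore:
\begin{equation}\label{eq:lifts}
 \text{lifts of }t:\cT\to\cB\text{ to }\cB'
 \text{ are the same as lifts of }t_Z\text{ to }\cY_Z .
\end{equation}
When $f_Z$ is the closed part of a morphism $f:\cY\to\cB$, we obtain a
factorisation $f=bh$ with $h_U=f_U$ and $h_Z=\mathrm{Id}$.

\begin{lemma}\label{lem:gluing}
If $f$ is locally $n$-connected, then so is $h:\cY\to\cB'$. With $S=f_\sharp1$,
the sheaf $h_\sharp1$ is the fibre of $b^*S\to(b^*S)_Z$ at the section given by
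the unit $1\to f^*S$.
\end{lemma}

\begin{proof}
Let $A'=(G,F,F\to f_Z^*\phi G)$ be a sheaf on $\cB'$. The morphism $h_{A'}$ is
$f_G$ on open parts and is the identity on closed parts. The gluing functors of
its target and of its source are respectively
\[ \phi'(G')=F\times_{f_Z^*\phi G}f_Z^*\phi G'\qquad\text{and}\qquad
   \phi''(E)=F\times_{\phi f_U^*G}\phi E . \]
We claim that $\phi'(G')\to\phi''(f_G^*G')$ is invertible when $G'\to G$ is
$n$-truncated. It is a base change of
\[ f_Z^*\phi G'\longrightarrow f_Z^*\phi G\times_{\phi f_U^*G}\phi f_U^*G' . \]
Put $A=j_*G$, and denote by $j_A$ the inclusions of the open parts of $\cB_{/A}$
and of $\cY_{/f^*A}$. The displayed map is the closed part of
$f_A^*j_{A*}G'\to j_{A*}f_G^*G'$. This is invertible, being obtained from the
Beck--Chevalley equivalence $f_{G\sharp}j_A^*\simeq j_A^*f_{A\sharp}$ by passing
to right adjoints. The claim is proved.

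On $n$-truncated objects we may now define
\[ h_{A'\sharp}\bigl(E,\,F',\,F'\to\phi''E\bigr)=
   \bigl(f_{G\sharp}E,\,F',\,
   F'\to\phi''f_G^*f_{G\sharp}E\simeq\phi'f_{G\sharp}E\bigr). \]
The space of maps from this object to an $n$-truncated
$(G',F'',F''\to\phi'G')$ is
\[ \Map(E,f_G^*G')\times_{\Map(F',\phi''f_G^*G')}\Map(F',F''), \]
so $h_{A'\sharp}$ is left adjoint to $h_{A'}^*$. The Beck--Chevalley maps are
those of $f$ on open parts and are identities on closed parts, so they are
invertible. Finally, the unit $1\to f^*S=h^*b^*S$ gives a map
$h_\sharp1\to b^*S$. It is invertible on the open part and is the unit section
on the closed part, which identifies $h_\sharp1$ with the stated fibre.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connectivity}]
By~\eqref{eq:lifts}, the target of $g$ is $\Sec_X(\cB')$ and $g=\Sec_X(h)$.
Lemmas~\ref{lem:gluing} and~\ref{lem:absolute} show that $g$ is locally
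$m$-connected, with $g_\sharp1\simeq\tau_m\gamma(h_\sharp1)$. The formula for
$v^*g_\sharp1$ follows from the description of $h_\sharp1$ and from
Proposition~\ref{prop:gamma}.
\end{proof}

\subsection{Shapes, proper maps and extensions}

The shape of a compact Hausdorff space $X$ is the pro-space $\Pi X$ such that
$\Map(\Pi X,S)$ is the space of global sections of the constant sheaf $S$. This
has the homotopy type of the space of continuous maps from $X$ to a CW complex
representing $S$~\cite[\S 7.1]{HTT}.

\begin{corollary}\label{cor:shape}
Let $X$ be a compact Hausdorff space and $\cY$ a locally contractible
$\infty$-topos. Then $\cY^X$ is locally contractible and
$\Pi(\cY^X)\simeq\Map(\Pi X,\Pi\cY)$. For every closed $Z\subset X$, the
restriction $\cY^X\to\cY^Z$ is a locally contractible morphism.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:connectivity} to the projection $X\times\cY\to X$. By
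Lemma~\ref{lem:product} it is locally contractible, and $S$ is the constant
sheaf $\Pi\cY$.
\end{proof}

For instance, the shape of $\cY^{S^1}$ is the free loop space of $\Pi\cY$.

Locally contractible morphisms are the smooth maps of higher topos
theory~\cite{AW}. The next corollary says that products along a proper map
distribute over sums along a smooth map.

\begin{corollary}\label{cor:proper}
Let $p:\cZ\to\cB$ be the projection of a closed subtopos of $X\times\cB$, with
$X$ compact Hausdorff; any proper map of locally compact Hausdorff spaces is of
this form. Let $f:\cY\to\cZ$ be locally contractible. Then the functor
$\cT\mapsto\Map_{/\cZ}(\cT\times_\cB\cZ,\cY)$ on $\infty$-toposes over $\cB$ is
represented by a locally contractible morphism $g$, and
\[ g_\sharp1\simeq p_*f_\sharp1 . \]
\end{corollary}

\begin{proof}
For a proper map of spaces, take for $X$ a compactification of the source and
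use the graph. In general, let $i$ be the inclusion of $\cZ$ and let
$b:\cE\to X\times\cB$ be obtained by gluing $\cY$ to the complement of $\cZ$, as
above. The formula
\[ b_\sharp(G,F,F\to f^*\phi G)=(G,f_\sharp F,f_\sharp F\to\phi G) \]
defines a left adjoint of $b^*$. The same formula works over every sheaf on
$X\times\cB$, and the Beck--Chevalley condition is checked on the open and
closed parts. So $b$ is locally contractible and $b_\sharp1=i_*f_\sharp1$.

By~\eqref{eq:lifts}, our functor is represented by the base change $g$ of
$\Sec_X(b)$ along the morphism of constant maps $\cB\to\cB^X$. Locally
contractible morphisms are stable under base change, and their left adjoints
commute with it~\cite[\S 5.3]{MWinternal}. By Lemma~\ref{lem:absolute} and
Proposition~\ref{prop:gamma}, the morphism $g$ is locally contractible and
$g_\sharp1\simeq\Gamma_\cB(i_*f_\sharp1)=p_*f_\sharp1$.
\end{proof}

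Call a morphism a \emph{surjection} if its inverse image functor detects
invertibility of monomorphisms.

\begin{corollary}\label{cor:extension}
Let $X$ be a compact Hausdorff space of covering dimension at most $n+1$, with
no condition if $n=\infty$, and let $Z\subset X$ be closed. Let $f:\cY\to\cB$ be
a locally $n$-connected morphism over $X$ such that $f_\sharp1\simeq1$. Then the
morphism $g$ of Theorem~\ref{thm:connectivity} is an open surjection.
\end{corollary}

\begin{proof}
For $n$ finite take $d=n+1$; for $n=\infty$ compose the left adjoints with
$\tau_{-1}$. In both cases $g$ is open and $g_\sharp1\simeq1$. By the
Beck--Chevalley condition, $g_{A\sharp}1\simeq1$ for every sheaf $A$ on the
target. If $g^*$ inverts a monomorphism $A'\to A$, the adjunction gives a map
$A\to A'$ over $A$, so the monomorphism is invertible.
\end{proof}

In particular, if $\cY$ is locally $n$-connected over the point with
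$f_\sharp1\simeq1$, then $\cY^{D^k}\to\cY^{S^{k-1}}$ is an open surjection for
all $k\le n+1$. Suppose that $\cY$ comes from an ordinary topos. Then
$\Map(\cT\times X,\cY)$ depends only on $\Sh(\cT)^{\le0}$, so $\cY^X$ comes from
the ordinary exponential. The case $n=0$, $k=1$ is thus the theorem of
\textsc{Moerdijk} and \textsc{Wraith}.

Corollary~\ref{cor:extension} does not assert surjectivity on points, and it
needs no metric or completeness hypothesis. Its bound on the dimension is the
one found in the selection theorem of \textsc{Michael}~\cite{Michael}:

\begin{theorem*}
Let $X$ be a paracompact space of dimension at most $n+1$. Let $\Phi$ be a lower
semicontinuous map from $X$ to an equi-$LC^n$ family of non-empty, closed and
$n$-connected subsets of a complete metric space. Then every continuous
selection of $\Phi$ over a closed subset extends to $X$.
\end{theorem*}

\begin{thebibliography}{99}

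\bibitem{ABFJ} M.~Anel, G.~Biedermann, E.~Finster and A.~Joyal,
\emph{Left-exact localizations of $\infty$-topoi I: higher sheaves},
Adv. Math. 400 (2022), arXiv:2101.02791.

\bibitem{AL} M.~Anel and D.~Lejay, \emph{Exponentiable higher toposes},
arXiv:1802.10425.

\bibitem{AW} M.~Anel and J.~Weinberger, \emph{Smooth and proper maps},
arXiv:2402.00331.

\bibitem{Aoki} K.~Aoki, \emph{Very Schwartz coidempotents and continuous
spectrum}, arXiv:2505.04817.

\bibitem{BBP} D.~Berwick-Evans, P.~Boavida de Brito and D.~Pavlov,
\emph{Classifying spaces of infinity-sheaves}, arXiv:1912.10544.

\bibitem{Clough} A.~Clough, \emph{The homotopy theory of differentiable
sheaves}, arXiv:2309.01757.

\bibitem{Gromov} M.~Gromov, \emph{Partial differential relations},
Springer, 1986.

\bibitem{Stone} P.~Johnstone, \emph{Stone spaces}, Cambridge University Press,
1982.

\bibitem{JJ} P.~Johnstone and A.~Joyal, \emph{Continuous categories and
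exponentiable toposes}, J. Pure Appl. Algebra 25 (1982), 255--296.

\bibitem{JM} A.~Joyal and I.~Moerdijk, \emph{Toposes as homotopy groupoids},
Adv. Math. 80 (1990), 22--38.

\bibitem{Lehner} G.~Lehner, \emph{Algebraic $K$-theory of stably compact
spaces}, arXiv:2602.18245.

\bibitem{HTT} J.~Lurie, \emph{Higher Topos Theory}, Ann. of Math. Studies 170,
Princeton University Press, 2009.

\bibitem{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem{SAG} J.~Lurie, \emph{Spectral Algebraic Geometry}, 2018.

\bibitem{MWinternal} L.~Martini and S.~Wolf, \emph{Internal higher topos
theory}, arXiv:2303.06437.

\bibitem{MWproper} L.~Martini and S.~Wolf, \emph{Proper morphisms of
$\infty$-topoi}, arXiv:2311.08051.

\bibitem{Michael} E.~Michael, \emph{Continuous selections II}, Ann. of Math. 64
(1956), 562--580.

\bibitem{MoPath} I.~Moerdijk, \emph{Path-lifting for Grothendieck toposes},
Proc. Amer. Math. Soc. 102 (1988), 242--248; addendum, ibid. 125 (1997),
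2815--2818.

\bibitem{MoClass} I.~Moerdijk, \emph{Classifying spaces and classifying topoi},
Lecture Notes in Math. 1616, Springer, 1995.

\bibitem{MoW} I.~Moerdijk and G.~Wraith, \emph{Connected locally connected
toposes are path-connected}, Trans. Amer. Math. Soc. 295 (1986), 849--859.

\bibitem{Niefield} S.~Niefield, \emph{Cartesian inclusions: locales and
toposes}, Comm. Algebra 9 (1981), 1639--1671.

\bibitem{Noohi} B.~Noohi, \emph{Mapping stacks of topological stacks},
J. Reine Angew. Math. 646 (2010), 117--133.

\bibitem{Rezk} C.~Rezk, \emph{When are homotopy colimits compatible with
homotopy base change?}, note, 2014.

\bibitem{Shah} J.~Shah, \emph{Recollements and stratification},
arXiv:2110.06567.

\bibitem{Weiss} M.~Weiss, \emph{What does the classifying space of a category
classify?}, Homology Homotopy Appl. 7 (2005), 185--195.

\end{thebibliography}

\end{document}
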